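\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\bE}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Front Speed-up and Quenching in All Dimensions]
{Front Speed-up and Quenching by Periodic Flows in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study reaction-diffusion equations with periodic incompressible advection in any dimension. We prove that the speed of ignition fronts is comparable, uniformly in the flow, to the mean absolute displacement of a diffusing particle within unit time. This leads to a sharp characterization of the flows which speed up ignition fronts. For symmetric flows we also find the critical scale for quenching, up to factors depending only on the reaction. For symmetric flows in two dimensions both criteria reduce to one found by Zlato\v s, who asked whether his theorem extends to higher dimensions. It does not: in three and more dimensions, KPP front speed-up, unbounded effective diffusivity, ignition front speed-up, and quenching are four different properties of smooth symmetric flows.
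\end{abstract}
\maketitle

\section{Introduction and Examples}

We are concerned with the combustion model
\begin{equation}\label{1.1}
T_t+Au(x)\cdot\nabla T=\Delta T+f(T),\qquad T(0,x)=T_0(x)\in[0,1],
\end{equation}
on the cylinder $D=\R\times\T^{d-1}$, $d\ge2$, for large amplitudes $A$. By a \emph{flow} we mean a periodic, divergence-free, mean-zero $C^{1,\varepsilon}$ vector field $u$. Its period in $x_1$ is denoted by $p$. The flow is \emph{symmetric} if it commutes with the reflection $x_1\mapsto-x_1$.

The reaction $f\in C^{1,\varepsilon}([0,1])$ has \emph{combustion type}: for some $\theta_0\in[0,1)$ it vanishes on $[0,\theta_0]\cup\{1\}$ and is positive on $(\theta_0,1)$, and it is non-increasing near $1$. We extend it by zero to $\R$ and put $\Lambda=\sup_{s>0}f(s)/s$. It is an \emph{ignition} reaction if $\theta_0>0$, a \emph{positive} reaction if $\theta_0=0$, and a \emph{KPP} reaction if $\Lambda=f'(0)$.

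View $u$ as a field on $\R^d$ and let $A=1$. A \emph{pulsating front} in a unit direction $e$ is a solution $U(x\cdot e-ct,x)$, where $U$ is periodic in its second argument, $U(-\infty,\cdot)=1$ and $U(\infty,\cdot)=0$ uniformly. Such fronts exist for a unique speed if $f$ is an ignition reaction, and for a closed half-line of speeds if $f$ is positive \cite{BH,Xin}. We write $c_e(u,f)>0$ for the unique or minimal speed, and $c_*(A)=c_{e_1}(Au,f)$.

The datum $T_0$ is \emph{quenched} if $\|T(t)\|_\infty\to0$ as $t\to\infty$. The flow $u$ is \emph{quenching} for $f$ if each compactly supported $T_0$ is quenched for all large $A$. We let $u^{(l)}(x)=u(x/l)$, a flow on $\R\times(l\T)^{d-1}$.

For symmetric flows in two dimensions, Zlato\v s \cite{Z1} showed that both effects are decided by the equation
\begin{equation}\label{1.2}
u\cdot\nabla\psi=u_1\qquad\text{on }p\T\times\T^{d-1}.
\end{equation}
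If it has an $H^1$ solution, then $c_*(A)$ stays bounded and no $u^{(l)}$ is quenching. If it has none, then $c_*(A)\to\infty$ for every $f$, and $u^{(l)}$ quenches a given ignition reaction once $l$ is small. The case $d\ge3$ was left as an open question \cite[Remark 4 after Theorem 1.1]{Z1}.

In general dimension the two effects need two different criteria. Fix a smooth $H:\R\to[0,1]$ equal to $1$ on $(-\infty,-1]$ and to $0$ on $[1,\infty)$. The first criterion concerns the equation
\begin{equation}\label{1.3}
u\cdot\nabla\psi=H'(x_1)u_1\qquad\text{on }D.
\end{equation}
Call $w\in H^1_{\rm loc}(D)$ a \emph{first integral} if $u\cdot\nabla w=0$. Thus \eqref{1.3} asks for a first integral $H(x_1)-\psi$ shaped like a step. The second criterion concerns the space $V$ of first integrals in $H^1(D)$ and the number
\[
\lambda(u)=\inf_{w\in V\setminus\{0\}}\frac{\|\nabla w\|_2^2}{\|w\|_2^2}\in[0,\infty].
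\]

\begin{theorem}\label{T1}
Let $u$ be a flow on $D=\R\times\T^{d-1}$, $d\ge2$.
\begin{itemize}
\item[(i)] If \eqref{1.3} has a solution $\psi\in H^1(D)$, then $\sup_Ac_*(A)<\infty$ for each ignition reaction.
\item[(ii)] If it has no such solution, then $\lim_{A\to\infty}c_*(A)=\infty$ for each combustion-type reaction.
\item[(iii)] Let $u$ be symmetric and $f$ an ignition reaction. There is $l_0\in[0,\infty]$ such that $u^{(l)}$ is quenching for $f$ if $l<l_0$ and is not if $l>l_0$, and
\[
\frac{\lambda(u)}{\Lambda}\le l_0^2\le\frac{6\lambda(u)}{\int_0^1f(s)\,ds}.
\]
\end{itemize}
\end{theorem}

\noindent{\it Remarks.} 1. For every flow,
\begin{equation}\label{1.4}
\text{\eqref{1.2} has an $H^1$ solution}\ \Rightarrow\ \text{\eqref{1.3} has an $H^1$ solution}\ \Rightarrow\ \lambda(u)=0.
\end{equation}
Indeed, if $\psi$ solves \eqref{1.2}, then $H(x_1)-H(x_1-\psi)\in H^1(D)$ solves \eqref{1.3}. If $\psi$ solves \eqref{1.3} and $w=H-\psi$, then the Rayleigh quotient of $w(\cdot-kpe_1)-w\in V$ tends to $0$ as $k\to\infty$. For symmetric flows in two dimensions, (iii) and \cite{Z1} show that the three conditions are equivalent.

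2. Symmetry cannot simply be dropped from (iii). A shear flow in two dimensions whose profile is non-zero a.e.\ and constant on an interval has $V=\{0\}$, but $u^{(l)}$ is not quenching for large $l$ \cite{KZ}.

3. We do not obtain a criterion for quenching by non-symmetric flows, nor a necessary and sufficient one for speed-up of positive reactions when $d\ge3$.
\smallskip

Behind parts (i) and (ii) is an estimate which is uniform in the flow. Let
\[
dX_t^x=\sqrt2\,dB_t-u(X^x_t)\,dt,\qquad X_0^x=x,\qquad \xi_t=(x-X_t^x)\cdot e,
\]
with $B_t$ a standard Brownian motion in $\R^d$. We write $\E$ for expectation at a fixed $x$, and $\bE$ for expectation with $x$ uniformly distributed over a period cell. Define
\[
M_e(u)=\sup_{0\le t\le1}\bE|\xi_t|.
\]

\begin{theorem}\label{T2}
For each $d\ge2$ and each ignition reaction $f$ there are $C_1,C_2>0$ such that
\[
C_1M_e(u)\le c_e(u,f)\le C_2M_e(u)
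\]
for all $1$-periodic flows $u$ on $\R^d$ and all unit vectors $e$. The lower bound holds for every combustion-type reaction.
\end{theorem}

Recall that the \emph{effective diffusivity} is $D_e(u)=1+\|\nabla\psi_e\|^2_{L^2(\T^d)}$, where $\psi_e$ is the periodic mean-zero solution of $-\Delta\psi_e+u\cdot\nabla\psi_e=u\cdot e$. In any dimension, $D_{e_1}(Au)$ stays bounded if \eqref{1.2} has an $H^1$ solution and tends to infinity otherwise \cite[Proposition 1.2]{RZ}.

\begin{corollary}\label{C1}
For each $d\ge2$ and ignition reactions $f,\tilde f$ there is $C$ such that all $u,e$ as above satisfy
$c_e(u,f)\le Cc_{\pm e}(u,\tilde f)$ and $c_e(u,f)\le C\sqrt{D_e(u)}$.
\end{corollary}

Our last theorem answers the question from \cite{Z1} in the negative. It shows that both implications in \eqref{1.4} are strict when $d\ge3$. It also shows that Theorem \ref{T1}(i) fails for \emph{every} positive reaction.

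\begin{theorem}\label{T3}
Let $d\ge3$. Each of the following holds for some $C^\infty$ symmetric flow $u$ on $D$ such that no $u^{(l)}$ is quenching for any reaction.
\begin{itemize}
\item[(i)] Equation \eqref{1.2} has an $H^1$ solution, but $c_*(A)\to\infty$ for all KPP reactions.
\item[(ii)] Equation \eqref{1.2} has no $H^1$ solution, and $c_*(A)\to\infty$ for a positive reaction prescribed in advance, but $c_*(A)$ is bounded for each ignition reaction.
\item[(iii)] $c_*(A)\to\infty$ for all combustion-type reactions.
\end{itemize}
\end{theorem}

The closest earlier result is that of Zlato\v s \cite{Z4}: in two dimensions $c_e(u,f)$ is comparable to $\sqrt{D_e(u)}$, for all flows and all reactions. This extends the KPP case treated in \cite{RZ} and removes symmetry from the speed-up part of \cite{Z1}. It is also shown in \cite{Z4} that this comparison cannot hold with flow-independent constants when $d\ge3$. Theorem \ref{T2} supplies a substitute valid in all dimensions, while Theorem \ref{T3} concerns the limit $A\to\infty$ for one fixed symmetric profile. In higher dimensions it was known that KPP fronts are sped up if \eqref{1.2} has no $H^1$ solution \cite{RZ}, and $\lim c_*(A)/A$ has been studied for KPP reactions \cite{Z3} and for shear flows \cite{HZ}. For quenching by two-dimensional periodic flows see also \cite{FKR,Z2,Z4}. The use of first integrals to describe large drift limits goes back to \cite{BHN2}, where the analogue of $\lambda(u)$ on bounded domains appears.

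Informally, $D_e(u)$ measures the second moment of $\xi_1$ (see \cite[Lemma 2.2]{Z4}), whereas $M_e(u)$ is a first moment. When $d\ge3$ a flow can produce rare but very long excursions, and then the two are far apart. Such excursions carry too little heat to ignite the gas, though enough to start a positive reaction. A similar dependence on tails is known for equations with nonlocal dispersal \cite{AC,Co}.

We end with the flows used to prove Theorem \ref{T3}.

\begin{example}\label{E1} {\bf A chain of cells.}
Let $d=3$ and let $(r,\vartheta)$ be polar coordinates for $y=(x_2,x_3)\in\T^2=[-\frac12,\frac12]^2$. Given $r_0\in(0,\frac14)$ and $g\in[0,\frac18]$, choose a smooth $b$ which is positive on $(r_0,2r_0)$ and zero elsewhere. Choose a smooth $\beta$ with $\beta(1-s)=\beta(s)=-\beta(s+1)$, $\beta=0$ on $[0,g]$, and $\beta'>0$ on $(g,\frac12)$. Then
\begin{equation}\label{1.5}
u=b(r)\big(r^{-1}\beta(x_1)\cos\vartheta\;e_1-\beta'(x_1)\sin\vartheta\;e_\vartheta\big)
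\end{equation}
is a symmetric flow with $p=2$ which preserves $r$ and $\beta(x_1)\sin\vartheta$. On each cylinder of radius $r\in(r_0,2r_0)$ it is a row of cells separated by gaps of width $2g$. If $g=0$, then \eqref{6.2} below shows that each $w\in V$ vanishes on $\{\vartheta=0,\ r_0<r<2r_0\}$. So $0<\lambda(u)<\infty$ and $0<l_0<\infty$, however thin the chain is.
\end{example}

\begin{example}\label{E2} {\bf Nested chains.}
Take sequences with $\rho_1\ge8$, $\rho_{n+1}\ge4\rho_n$ and $\kappa_n\rho_n\ge1$. Put
\[
r_n=e^{-\rho_n},\qquad g_n=r_n^2/\kappa_n\le1/\rho_n .
\]
Let $u$ be the sum of the flows \eqref{1.5} with parameters $(r_n,g_n)$ and profiles $b_n,\beta_n$. We take the $b_n$ so small that the sum converges in every $C^k$. Heuristically, for large $A$ a particle enters the $n$-th chain at rate $1/\rho_n$ and travels a distance $\sqrt{\kappa_n\rho_n}$ before leaving. The chain then adds $\sqrt{\kappa_n/\rho_n}$ to the first moment and $\kappa_n$ to the second. Lemma \ref{L6.2} gives the rigorous statements.
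\end{example}

Section 2 contains a bound on the width of a front, and Section 3 the proof of Theorem \ref{T2}. Theorem \ref{T1} is proved in Sections 4 and 5, and Theorem \ref{T3} in Section 6.

\section{Some Preliminaries}

Until Section 6 we take $p=1$. Another period would only change the unspecified constants. Let $P_t$ be the solution operator of $\phi_t+u\cdot\nabla\phi=\Delta\phi$, so that $P_t\phi(x)=\E\phi(X_t^x)$. We write $P_t^A$ when the flow is $Au$. Since $u$ is incompressible, $P_t$ is a contraction on each $L^q$, and $X_t$ is uniformly distributed modulo $\Z^d$ under $\bE$. The comparison principle gives
\begin{equation}\label{2.1}
0\le T(t)\le e^{\Lambda t}P_t^AT_0 .
\end{equation}

We use three known facts. First, Nash's argument shows that on any fixed torus there is $K\ge1$, independent of the flow, with
\begin{equation}\label{2.2}
\|P_1\phi\|_\infty\le K\|\phi\|_1
\end{equation}
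(see \cite[Lemma 5.6]{CKRZ}). Second, $c_e(u,f)$ is non-decreasing in $f$, being the spreading speed of front-like data \cite{We}. Third, ignition fronts are classical solutions and satisfy $U_s<0$ \cite{BH}.

Let $\Gamma=\R\times\T^d$, $\nabla_e=\nabla_x+e\partial_s$, and $h=\one_{(-\infty,0)}$. We regard $h$ as a function of $s$ on $\Gamma$ and of $x_1$ on $D$. A front satisfies $-cU_s=\nabla_e\cdot\nabla_eU-u\cdot\nabla_eU+f(U)$. Hence for $\Phi\in C^2([0,1])$,
\begin{equation}\label{2.3}
-c\,\partial_s\Phi(U)=\nabla_e\cdot\big(\nabla_e\Phi(U)-u\Phi(U)\big)+\Phi'(U)f(U)-\Phi''(U)|\nabla_eU|^2 .
\end{equation}

Given $\theta_0<a<b<1$, put
\begin{equation}\label{2.4}
m=\min_{[a,b]}f,\qquad\gamma=\frac{16\log(1+1/a)}{\log^2(b/a)}.
\end{equation}
Fix a smooth $G$ with $G=0$ on $[0,a]$, $G=1$ on $[b,1]$, and $0\le G'(s)\le2/(s\log(b/a))$.

The identities \eqref{2.5} below, and the idea of using them to bound the width of a front, come from \cite{Z1,Z4}. Measuring the width in $L^1$ frees the argument from planar topology.

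\begin{lemma}\label{L2.1}
Let $U$ be a front with speed $c$ for an ignition reaction $f$, and let $W=G(U)$. Then
\begin{equation}\label{2.5}
\int_\Gamma f(U)=c,\qquad\int_\Gamma|\nabla_eU|^2\le\frac c2.
\end{equation}
After a translation of $U$ in $s$, and with $C$ depending only on $d$,
\begin{equation}\label{2.6}
\int_\Gamma|\nabla_eW|^2\le\gamma c,\qquad\int_\Gamma|W-h|\le C(\gamma+m^{-1})c.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Phi$ be concave and non-decreasing, and integrate \eqref{2.3} over $(-S,S)\times\T^d$. The divergence term contributes $o(1)$ as $S\to\infty$. This is because $u$ has mean zero and, by parabolic estimates, $\nabla_eU\to0$ as $s\to\pm\infty$. Hence
\[
c\,(\Phi(1)-\Phi(0))=\int_\Gamma\Phi'(U)f(U)+|\Phi''(U)|\,|\nabla_eU|^2.
\]
The choices $\Phi(s)=s$ and $\Phi(s)=s-s^2/2$ give \eqref{2.5}. The choice $\Phi(s)=\log(s+a)$ gives $\int_\Gamma(U+a)^{-2}|\nabla_eU|^2\le c\log(1+1/a)$. Since $G'(s)\le4/((s+a)\log(b/a))$, the first bound in \eqref{2.6} follows.

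The set $\Sigma=\{0<W<1\}$ is bounded, and $|\Sigma|\le c/m$ by \eqref{2.5}. Define the position of the front above $x$ by
\[
\sigma(x)=\int_\R\big(W(s,x)-h(s)\big)\,ds,
\]
and translate $U$ so that $\sigma\in C^1(\T^d)$ has mean zero. We have $\nabla\sigma-e=\int_\R\nabla_eW\,ds$, and $\nabla_eW=0$ outside $\Sigma$. So
\[
\|\nabla\sigma-e\|_1\le|\Sigma|^{1/2}\|\nabla_eW\|_2\le c\sqrt{\gamma/m}.
\]
As $\nabla\sigma$ has mean zero, $|e|\le\|\nabla\sigma-e\|_1$. Thus $\|\nabla\sigma\|_1\le2c\sqrt{\gamma/m}$, and the Poincar\'e inequality in $L^1$ yields $\|\sigma\|_1\le Cc\sqrt{\gamma/m}$. Since $W$ is monotone in $s$, it coincides with $h(s-\sigma(x))$ a.e.\ outside $\Sigma$. Therefore $\int_\Gamma|W-h|\le|\Sigma|+\|\sigma\|_1$.
\end{proof}

\section{Proof of Theorem \ref{T2}}

Let $f$ be an ignition reaction, $U$ its front, $c=c_e(u,f)$ and $M=M_e(u)$. Fix $t\in[0,1]$. For $(s,x)\in\Gamma$ and $r\in[0,t]$ put
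\[
Z_r=\big(s-\xi_r-c(t-r),\,X_r^x\big).
\]
It\^o's formula, applied to a time translate of the front, gives
\begin{equation}\label{3.1}
U(s-\xi_t,X_t)-U(s-ct,x)=-\int_0^tf(U(Z_r))\,dr+\sqrt2\int_0^t\nabla_eU(Z_r)\cdot dB_r .
\end{equation}
Since $X_r$ is uniformly distributed, each $F\ge0$ on $\Gamma$ satisfies
\begin{equation}\label{3.2}
\int_\R\bE F(Z_r)\,ds=\int_\Gamma F .
\end{equation}

\begin{lemma}\label{L3.1}
We have $M\le Cc$, with $C$ depending only on $d$ and $f$.
\end{lemma}

\begin{proof}
Fix $a,b,G$ and translate $U$ as in Lemma \ref{L2.1}. By \eqref{3.1}, It\^o's isometry, \eqref{3.2} and \eqref{2.5},
\[
\int_\R\bE|U(Z_t)-U(Z_0)|^2ds\le2\int_\Gamma f(U)^2+4\int_\Gamma|\nabla_eU|^2\le2(\|f\|_\infty+1)c.
\]
Now $|\xi_t-ct|=\int_\R|h(s-\xi_t)-h(s-ct)|^2ds$. We replace $h$ by $W$ at the two points $Z_t$ and $Z_0$, and use \eqref{3.2} and $|W-h|\le1$ for the errors. This gives
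\[
\bE|\xi_t-ct|\le6\|G'\|_\infty^2(\|f\|_\infty+1)c+6\int_\Gamma|W-h|.
\]
By \eqref{2.6} the right side is at most $Cc$.
\end{proof}

\begin{lemma}\label{L3.2}
We have $c\le CM$, with $C$ depending only on $d$ and $f$.
\end{lemma}

\begin{proof}
Take $t=1$. Let $\bar U(s)=\int_{\T^d}U(s,x)\,dx$ and $\delta=\theta_0e^{-\Lambda}/(2K)$, and translate $U$ so that $\bar U(0)=\delta$. Let $\xi_r^+=\max\{\xi_r,0\}$ and
\[
Q(s,x)=\E\big[U(s-\xi_1^+,X_1^x)-U(s,X_1^x)\big]\ge0 .
\]
Since $\int_\R(U(s-\tau,x')-U(s,x'))\,ds=\tau$ for all $\tau$ and $x'$, we have $\int_\Gamma Q=\bE\xi_1^+\le M$.

We first show that there is little reaction in the region $s>-c$. For $s\ge0$, \eqref{2.1}, monotonicity of $U$, and \eqref{2.2} give
\[
U(s-c,x)\le e^\Lambda\,\E U(s-\xi_1,X_1^x)\le e^\Lambda\big(K\bar U(s)+Q(s,x)\big)\le\frac{\theta_0}2+e^\Lambda Q(s,x).
\]
By Chebyshev's inequality, the set $S=\{(s,x)\in\Gamma: s>-c,\ U(s,x)>\theta_0\}$ has measure $|S|\le2e^\Lambda M/\theta_0$.

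Next we apply $\bE$ to \eqref{3.1} and use $\bE U(s,X_1)=\bar U(s)$ to obtain
\[
\bar U(s-c)-\bar U(s)\le\int_{\T^d}Q(s,x)\,dx+\int_0^1\bE f(U(Z_r))\,dr .
\]
Integrate this over $s>0$. The left side becomes $\int_{-c}^0\bar U\ge\delta c$. On the right,
\[
\int_0^\infty\bE f(U(Z_r))\,ds\le\bE\int_{-c-\xi_r^+}^\infty f(U(s,X_r))\,ds\le\|f\|_\infty\big(\bE\xi_r^++|S|\big).
\]
Hence $\delta c\le M+\|f\|_\infty(1+2e^\Lambda/\theta_0)M$.
\end{proof}

The two lemmas prove Theorem \ref{T2} for ignition reactions. Every combustion-type reaction lies above an ignition one, so the lower bound holds for it too.

\begin{proof}[Proof of Corollary \ref{C1}]
The first claim follows from $M_e=M_{-e}$. For the second, $X_t\cdot e-\psi_e(X_t)$ is a martingale whose increment over $[0,t]$ has second moment $2tD_e(u)$ under $\bE$. So $M_e(u)\le\sqrt{2D_e(u)}+2\|\psi_e\|_2\le2\sqrt{D_e(u)}$, by the Poincar\'e inequality.
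\end{proof}

\section{Proof of Theorem \ref{T1}: Part I}

Here we prove parts (i) and (ii), so $e=e_1$. Part (i) follows from Theorem \ref{T2} and the next lemma.

\begin{lemma}\label{L4.1}
If \eqref{1.3} has a solution $\psi\in H^1(D)$, then $\sup_AM_{e_1}(Au)<\infty$.
\end{lemma}

\begin{proof}
Let $w=\min\{(3(H-\psi)-1)^+,1\}$. This is a first integral with values in $[0,1]$ and $\nabla w\in L^2(D)$. It equals $h$ outside the set $\{|x_1|\le1\}\cup\{|\psi|\ge\frac13\}$, which has finite measure. So $w-h\in L^1(D)$.

Fix $A$, $t\le1$ and an integer $k\ge1$. Let $v=w(\cdot-ke_1)-w\in V$ and $I=\one_{\{0\le x_1<k\}}$, and define
\[
B(\phi)=\int_D\phi\,(\phi-P_t^A\phi).
\]
We have $|v|\le1$ and $\|I-v\|_1\le2\|w-h\|_1$. As $P_t^A$ is a contraction on $L^1$ and $L^\infty$,
\begin{equation}\label{4.1}
|B(I)-B(v)|\le3\|I-v\|_1\le6\|w-h\|_1 .
\end{equation}

Put $Y=\int_0^t\|\nabla P_r^Av\|_2^2\,dr$. The energy identity gives $0\le\|P_t^Av-v\|_2^2=2B(v)-2Y$. Because $v$ is a first integral, the drift disappears when the equation is tested with $v$. So
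\[
B(v)=\int_0^t\!\int_D\nabla v\cdot\nabla P_r^Av\,dx\,dr\le\|\nabla v\|_2\,Y^{1/2}\le\|\nabla v\|_2\,B(v)^{1/2}.
\]
Thus $B(v)\le\|\nabla v\|_2^2\le4\|\nabla w\|_2^2$.

On the other hand, $B(I)$ is the integral over $\{0\le x_1<k\}$ of the probability that $X_t^x$ lies outside this set. Summing over the $k$ cells and using periodicity, with $x_1\in[0,1)$ under $\bE$, we find
\[
B(I)=\bE\min\big\{k,|\lfloor x_1-\xi_t\rfloor|\big\}\ge\bE\min\{k,|\xi_t|\}-1 .
\]
Now let $k\to\infty$ in \eqref{4.1} to get $\bE|\xi_t|\le1+4\|\nabla w\|_2^2+6\|w-h\|_1$.
\end{proof}

Part (ii) follows from the next lemma, since $\psi=H-w$ is then an $H^1(D)$ solution of \eqref{1.3}. The explicit bounds will be needed in Section 6.

\begin{lemma}\label{L4.2}
Let $f$ be of combustion type with $\liminf_{A\to\infty}c_*(A)<c_0<\infty$. Let $\theta_0<a<b<1$, and let $m,\gamma$ be as in \eqref{2.4}. Then there is a first integral $w:D\to[0,1]$ with
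\begin{equation}\label{4.2}
\|\nabla w\|_2^2\le\gamma c_0,\qquad\|w-h\|_1\le1+C(\gamma+m^{-1})c_0,
\end{equation}
where $C$ depends only on $d$ and $p$.
\end{lemma}

\begin{proof}
Lowering $f$ on $[0,a]$ does not increase $c_*(A)$, so we may assume that $f$ is an ignition reaction. Take $A_n\to\infty$ with $c_n=c_*(A_n)\le c_0$. Let $U_n$ and $W_n$ be as in Lemma \ref{L2.1} for the flow $A_nu$, and define
\[
w_n(x)=\int_0^1W_n(x_1+\tau,x)\,d\tau\qquad(x\in D).
\]
For $F\ge0$ on $\Gamma$ we have $\int_D\int_0^1F(x_1+\tau,x)\,d\tau dx=\int_\Gamma F$. Also, the gradient of $W_n(x_1+\tau,x)$ is $(\nabla_eW_n)(x_1+\tau,x)$. So \eqref{2.6} shows that each $w_n$ satisfies \eqref{4.2}. A subsequence converges weakly in $H^1_{\rm loc}$ and a.e.\ to some $w$, which also satisfies \eqref{4.2}.

Averaging \eqref{2.3} with $\Phi=G$ gives
\[
A_nu\cdot\nabla w_n=\Delta w_n+c_n\big(W_n(x_1+1,x)-W_n(x_1,x)\big)+\int_0^1F_n(x_1+\tau,x)\,d\tau,
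\]
where $F_n=G'(U_n)f(U_n)-G''(U_n)|\nabla_eU_n|^2$. The three terms on the right are bounded in $H^{-1}$, $L^\infty$ and $L^1$ respectively, the last one by \eqref{2.5}. Dividing by $A_n$ and passing to the limit, we obtain $u\cdot\nabla w=0$.
\end{proof}

\section{Proof of Theorem \ref{T1}: Part II}

In this section $u$ is symmetric. It then commutes with the reflection $R_k$ across $x_1=k$ for every $k\in\Z$. The reflection argument in the next proof is adapted from \cite{Z1}.

\begin{lemma}\label{L5.1}
If $f$ is an ignition reaction with $\Lambda<\lambda(u)$, then $u$ is quenching for $f$.
\end{lemma}

\begin{proof}
Fix $\lambda'\in(\Lambda,\lambda(u))$ and a compactly supported $T_0$. Choose a continuous compactly supported $\phi_0(x_1)\ge T_0$ which is even and non-increasing in $|x_1|$. Let $\phi^A(t)=P_t^A\phi_0$.

The $\phi^A$ are bounded in $L^2(0,t_1;H^1(D))$ for each $t_1$. Let $\phi$ be a weak limit along some sequence $A\to\infty$. Dividing the equation by $A$ shows that $\phi(t)\in V$ for a.e.\ $t$. Testing it with $v\in V$ removes the drift, so
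\[
\frac d{dt}\int_D\phi v=-\int_D\nabla\phi\cdot\nabla v,\qquad\int_D\phi(0)v=\int_D\phi_0v .
\]
Thus $\phi$ is the variational solution of the heat equation in $V$, and its initial value is the orthogonal projection of $\phi_0$ onto the $L^2$ closure of $V$. Its energy identity reads $\frac d{dt}\|\phi\|_2^2=-2\|\nabla\phi\|_2^2\le-2\lambda'\|\phi\|_2^2$. Therefore, for each $\tau>0$,
\begin{equation}\label{5.1}
\limsup_{A\to\infty}\int_\tau^{\tau+1}\!\!\int_{|x_1|<1}\phi^A\,dx\,dt\le\sqrt2\,e^{-\lambda'\tau}\|\phi_0\|_2 .
\end{equation}

For $k\ge1$, the function $\phi^A-\phi^A\circ R_k$ solves the linear equation in $\{x_1<k\}$, vanishes on $x_1=k$, and is initially non-negative. So it stays non-negative. Also $\phi^A$ is even in $x_1$. By successive reflections, $\phi^A(t)$ is bounded by the $2$-periodic extension of its restriction to $\{|x_1|\le1\}$. Then \eqref{2.2} on $2\T\times\T^{d-1}$ gives
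\[
\|\phi^A(t+1)\|_\infty\le K\int_{|x_1|<1}\phi^A(t)\,dx .
\]
The left side is non-increasing in $t$. Together with \eqref{2.1} and \eqref{5.1}, this yields
\[
\limsup_{A\to\infty}\|T(\tau+2)\|_\infty\le\sqrt2\,Ke^{\Lambda(\tau+2)-\lambda'\tau}\|\phi_0\|_2 .
\]
Fix $\tau$ so that the right side is less than $\theta_0$. For all large $A$ the reaction then vanishes after time $\tau+2$, so $T(t)\le e^{\Lambda(\tau+2)}\phi^A(t)$ for all $t$. Finally, $\phi^A$ lies below its periodization with period $k$ in $x_1$, which converges uniformly to $\|\phi_0\|_1/k$ as $t\to\infty$. Since $k$ is arbitrary, $\|T(t)\|_\infty\to0$.
\end{proof}

\begin{lemma}\label{L5.2}
If $f$ is of combustion type and $\int_0^1f>6\lambda(u)$, then some compactly supported $T_0$ is not quenched for any sufficiently large $A$.
\end{lemma}

\begin{proof}
Let $F(s)=\int_0^sf$ and $J(w)=\int_D\frac12|\nabla w|^2-F(w)$, which is continuous on $H^1(D)$. We first find a compactly supported $w\in V$ with $J(w)<0$.

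Take $v\in V$ with $6\|\nabla v\|_2^2<F(1)\|v\|_2^2$. Following Maz'ya's truncation method \cite{Ma}, let $v_k=\min\{(2^{-k}|v|-1)^+,1\}\in V$ for $k\in\Z$. Then
\[
\sum_k4^k\|\nabla v_k\|_2^2=\|\nabla v\|_2^2,\qquad\sum_k4^k|\{v_k=1\}|\ge\tfrac1{12}\|v\|_2^2 .
\]
So $\frac12\|\nabla v_k\|_2^2<F(1)|\{v_k=1\}|$ for some $k$, and $w=v_k$ has $J(w)<0$. For integers $L$, the functions $(w-w\circ R_L)^+\one_{\{x_1<L\}}$ belong to $V$, because they have zero trace on $x_1=L$. They converge to $w$ in $H^1$ as $L\to\infty$. After doing the same on the left, we may assume that $w$ belongs to the space $V_0$ of first integrals in $H_0^1(\Omega)$, where $\Omega=(-L,L)\times\T^{d-1}$.

Next let $f_\eta(s)=\min_{|s'-s|\le\eta}f(s')$, and let $J_\eta$ be the corresponding functional. Fix $\eta>0$ so small that $J_\eta(w)<0$. Then $J_\eta$ has a minimizer $z_0\ne0$ on $V_0$, and
\begin{equation}\label{5.2}
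\int_\Omega\nabla z_0\cdot\nabla\zeta=\int_\Omega f_\eta(z_0)\zeta\qquad\text{for all }\zeta\in V_0 .
\end{equation}

Let $\mathcal G_A$ be the inverse of $-\Delta+Au\cdot\nabla$ on $\Omega$ with Dirichlet boundary conditions, and let $q=2d/(d+1)<2$. The energy estimate and the Sobolev inequality bound $\mathcal G_A:L^q\to H_0^1$ uniformly in $A$. Any weak $H^1$ limit of $\mathcal G_Af_\eta(z_0)$ as $A\to\infty$ lies in $V_0$. It also satisfies \eqref{5.2} with the same right side, and so equals $z_0$. Hence $\varepsilon_A=\|\mathcal G_Af_\eta(z_0)-z_0\|_2\to0$.

Choose a Lipschitz $\omega:\R\to[0,1]$ equal to $1$ on $[-\eta/2,\eta/2]$ and to $0$ outside $(-\eta,\eta)$. The map
\[
\mathcal S(z)=\mathcal G_A\big[f_\eta(z_0)\,\omega(z-z_0)\big]
\]
is continuous and compact on $L^2(\Omega)$. With constants independent of $A$,
\[
\|\mathcal S(z)-z_0\|_2\le\varepsilon_A+C\,|\{|z-z_0|>\eta/2\}|^{1/q}\le\varepsilon_A+C'\|z-z_0\|_2^{2/q}.
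\]
Since $2/q>1$, we can fix $\delta\in(0,\|z_0\|_2)$ with $C'\delta^{2/q}\le\delta/2$. For all large $A$, $\mathcal S$ maps the closed ball of radius $\delta$ about $z_0$ into itself. By Schauder's theorem it has a fixed point $z$ there, and $z\ne0$. The definitions of $f_\eta$ and $\omega$ give
\[
0\le-\Delta z+Au\cdot\nabla z=f_\eta(z_0)\,\omega(z-z_0)\le f(z)\qquad\text{in }\Omega .
\]
The maximum principle yields $0\le z\le1$, because $f=0$ on $[1,\infty)$. So $z$ is a non-zero stationary subsolution vanishing on $\partial\Omega$. The solution with $T_0=\one_\Omega$ stays above it for all time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(iii)]
The change of variables $T(l^2t,lx)$ shows that $u^{(l)}$ is quenching for $f$ exactly when $u$ is quenching for $l^2f$. By comparison, this property persists when $l$ decreases, which defines $l_0$. The two bounds are Lemmas \ref{L5.1} and \ref{L5.2} applied to $l^2f$.
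\end{proof}

\section{Proof of Theorem \ref{T3}}

Let $u$ be the flow of Example \ref{E2}, and let $d=3$. For $d>3$ we take the same flow, independent of $x_4,\dots,x_d$ and with no components in those directions. Nothing then changes. The functions constructed below do not involve the extra variables, and averaging a first integral over them gives a first integral with no larger norms.

Write $Y_n=\{r_n<r<2r_n\}\subset\T^2$ and $\cC=[0,2]\times\T^2$. All constants $C$ are independent of $n$.

\begin{lemma}\label{L6.1}
Let $w$ be a first integral.
\begin{itemize}
\item[(i)] If $w-\mu x_1$ is $2$-periodic in $x_1$, then $\mu^2\kappa_n\le\int_{[0,2]\times Y_n}|\nabla w|^2$ for all $n$.
\item[(ii)] If $w-h\in L^2(D)$ and $E=\|\nabla w\|_2^2<\infty$, then for all $n$,
\begin{equation}\label{6.1}
\kappa_n\le CE\big(1+\|w-h\|_2^2+\rho_nE\big).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
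Fix $n$ and let $I_k=(k+g_n,k+1-g_n)$. For $r\in(r_n,2r_n)$ consider the rectangles $I_k\times(0,\pi)$ and $I_k\times(\pi,2\pi)$ in the variables $(x_1,\vartheta)$. In each of them, apart from the center, the level sets of $|\beta_n(x_1)\sin\vartheta|$ are closed streamlines. A first integral is a.e.\ invariant under the flow. So for a.e.\ $r$, we have $w=\Phi(|\beta_n\sin\vartheta|)$ a.e.\ on the rectangle, for some function $\Phi$. Moreover, $w$ is absolutely continuous on almost all coordinate lines. Approaching the sides along such lines, we see that $\Phi$ has an essential limit at $0$, which is the value of $w$ on all four sides. The two rectangles share a side. Hence there is $w_k(r)$ such that
\begin{equation}\label{6.2}
w(x_1,r,0)=w(k+g_n,r,\vartheta)=w(k+1-g_n,r,\vartheta)=w_k(r)
\end{equation}
for a.e.\ $r$, $\vartheta$ and $x_1\in I_k$.

Let $\alpha_k$ be the average of $w_k(r)$ over $Y_n$. Integrating $\partial_1w$ across the gap, and using $2g_n/|Y_n|\le1/\kappa_n$, we get
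\begin{equation}\label{6.3}
\kappa_n|\alpha_k-\alpha_{k-1}|^2\le\int_{[k-g_n,k+g_n]\times Y_n}|\nabla w|^2 .
\end{equation}
In case (i) we have $\alpha_2-\alpha_0=2\mu$, and the claim follows.

For (ii), let $\alpha(x_1)$ be the average of $w(x_1,\cdot)$ over $Y_n$. For a.e.\ $x_1\in I_k$, \eqref{6.2} and integration in $\vartheta$ give
\[
|\alpha(x_1)-\alpha_k|^2\le C\int_{Y_n}|\nabla w(x_1,y)|^2dy .
\]
The averages of $\phi\in H^1(\T^2)$ over the circles of radii $r,r'<\frac12$ differ by at most $|\log(r/r')|^{1/2}\|\nabla\phi\|_2$. Taking $\phi=w(x_1,\cdot)-h(k)$ and averaging over $r'\in(\frac14,\frac12)$, we obtain
\[
|\alpha(x_1)-h(k)|^2\le C\int_{\T^2}\big(|w-h|^2+\rho_n|\nabla w|^2\big)\,dy .
\]
Integrate both bounds over $I_k$ and sum in $k$. Together with \eqref{6.3} this gives
\[
X:=\sum_k|\alpha_k-\alpha_{k-1}|^2\le\frac E{\kappa_n},\qquad Z:=\sum_k|\alpha_k-h(k)|^2\le C\big(\|w-h\|_2^2+\rho_nE\big).
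\]
Now $\alpha_0^2=\sum_{k\ge1}(\alpha_{k-1}^2-\alpha_k^2)\le2\sqrt{XZ}$. Similarly $(1-\alpha_{-1})^2\le2\sqrt{XZ}$, and $|\alpha_0-\alpha_{-1}|\le\sqrt X$. Thus $1\le\sqrt X+2\sqrt2\,(XZ)^{1/4}$. So $X(1+Z)\ge1/C$, which gives \eqref{6.1}.
\end{proof}

\begin{lemma}\label{L6.2}
The flow of Example \ref{E2} has the following properties.
\begin{itemize}
\item[(i)] $\lambda(u)=0$.
\item[(ii)] Equation \eqref{1.2} has an $H^1$ solution if and only if $\sum_n\kappa_n<\infty$.
\item[(iii)] Equation \eqref{1.3} has an $H^1$ solution if $\sum_n\sqrt{\kappa_n/\rho_n}<\infty$, and none if $\sup_n\kappa_n/\rho_n=\infty$.
\item[(iv)] If $\sup_n\kappa_n\rho_n=\infty$, then $c_*(A)\to\infty$ for all KPP reactions.
\end{itemize}
\end{lemma}

\begin{proof}
We begin by constructing a function $\chi$ which is close to $x_1$ and constant along streamlines. Let $S_g(x_1)$ be the continuous function equal to $k+\frac12$ on $[k+g,k+1-g]$ and affine on $[k-g,k+g]$, for each $k\in\Z$. Let $\zeta_n(r)\in[0,1]$ equal $1$ on $[r_n,2r_n]$, vanish outside $[r_n/2,3r_n]$, and satisfy $|\zeta_n'|\le2/r_n$. Let $\eta_n(r)$ be the continuous function of $\rho=\log(1/r)$ which equals $1$ on $[\frac23\rho_n,\frac32\rho_n]$, vanishes outside $(\frac12\rho_n,2\rho_n)$, and is affine on the two remaining intervals. The sets $\{\eta_n>0\}$ are disjoint, $\eta_n=1$ on the support of $\zeta_n$, and
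\begin{equation}\label{6.4}
|\{\eta_n>0\}|\le\pi e^{-\rho_n},\qquad\int_{\T^2}|\nabla\eta_n|^2\le C/\rho_n .
\end{equation}
Define
\[
\chi=x_1+\sum_n(\chi_n+\tilde\chi_n),\qquad\chi_n=\zeta_n\,(S_{g_n}-S_{1/\rho_n}),\qquad\tilde\chi_n=\eta_n\,(S_{1/\rho_n}-x_1).
\]
Then $\chi-x_1$ is periodic and $|\chi-x_1|\le1$. We have $\chi=S_{g_n}(x_1)$ for $y\in Y_n$, so $u\cdot\nabla\chi=0$. The function $S_{g_n}-S_{1/\rho_n}$ is supported within distance $1/\rho_n$ of $\Z$. Hence
\begin{equation}\label{6.5}
\int_\cC|\nabla\chi_n|^2\le C\Big(\frac{r_n^2}{g_n}+\frac1{\rho_n}\Big)\le C\kappa_n,\qquad\int_\cC|\nabla\tilde\chi_n|^2\le C\Big(\rho_ne^{-\rho_n}+\frac1{\rho_n}\Big)\le\frac C{\rho_n}.
\end{equation}
Note that $\sum1/\rho_n<\infty$. The functions below are locally Lipschitz off the axis $r=0$. The axis has codimension two, so membership in $H^1$ may be checked on its complement.

(i) Let $\Theta_n(r)$ equal $1-\eta_n$ for $\rho\le\rho_n$ and $0$ for $\rho\ge\rho_n$. On its support $\chi$ is Lipschitz, so $w=\Theta_n\,(1-|\chi|/L)^+\in V$. For large $L$ we have $\|w\|_2^2\ge L/C$ and $\|\nabla w\|_2^2\le CL/\rho_n+C_n/L$, with $C_n$ independent of $L$. Let $L\to\infty$ and then $n\to\infty$.

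(ii) If $\sum\kappa_n<\infty$, then $\psi=x_1-\chi$ is an $H^1$ solution by \eqref{6.5}. Conversely, if $\psi$ is an $H^1$ solution, apply Lemma \ref{L6.1}(i) to $x_1-\psi$ and sum over $n$.

(iii) The second claim follows from \eqref{6.1} with $w=H-\psi$. For the first, put $N_n=\sqrt{\kappa_n\rho_n}\ge1$ and
\[
\nu=1+\sum_n(\sqrt{N_n}-1)\eta_n,\qquad N=\nu^2,\qquad w=H(\chi/N).
\]
Since $N$ depends only on $r$, we have $u\cdot\nabla w=0$. For each $y$, $w=h$ outside $\{|x_1|\le N+1\}$, and $|\nabla w|\le C(|\nabla\chi|+|\nabla N|)/N$. Also $N=N_n$ on the support of $\chi_n$. So \eqref{6.4} and \eqref{6.5} give
\begin{align*}
\|w-h\|_2^2&\le C\int_{\T^2}N\le C+C\sum_nN_ne^{-\rho_n},\\
\|\nabla w\|_2^2&\le C\int_\cC\Big(\frac{|\nabla\chi|^2}N+|\nabla\nu|^2\Big)\le C+C\sum_n\Big(\frac{\kappa_n}{N_n}+\frac1{\rho_n}+\frac{N_n}{\rho_n}\Big).
\end{align*}
Both are finite, because $\kappa_n/N_n=N_n/\rho_n=\sqrt{\kappa_n/\rho_n}$. Thus $H-w$ is an $H^1$ solution of \eqref{1.3}.

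(iv) We refine a compactness argument from \cite{RZ}. For KPP reactions,
\[
c_*(A)=\inf_{\mu>0}\frac{f'(0)+k(\mu,A)}\mu ,
\]
where $k=k(\mu,A)$ is the number for which $\Delta\phi-Au\cdot\nabla\phi=k\phi$ has a positive solution with $e^{\mu x_1}\phi$ periodic \cite{BHN1}. Suppose that $c_*(A_j)<c_0$ for some $A_j\to\infty$, and choose $\mu_j$ with $f'(0)+k_j\le c_0\mu_j$. Normalize $q_j=\log\phi_j$ to have mean zero on $\cC$. It satisfies
\begin{equation}\label{6.6}
\Delta q_j+|\nabla q_j|^2-A_ju\cdot\nabla q_j=k_j .
\end{equation}
For any Lipschitz function $\eta$ of $r$ alone, $\int_\cC\eta^2u\cdot\nabla q_j=-\mu_j\int_\cC\eta^2u_1=0$. Integrating \eqref{6.6} over $\cC$ therefore shows that $k_j$ is the average of $|\nabla q_j|^2$, so $k_j\ge\mu_j^2$. It follows that $f'(0)/c_0\le\mu_j\le c_0$ and $k_j\le c_0^2$. Multiplying \eqref{6.6} by $\eta_n^2$ and integrating gives
\[
\int_\cC\eta_n^2|\nabla q_j|^2\le2k_j\int_\cC\eta_n^2+4\int_\cC|\nabla\eta_n|^2\le C(1+c_0^2)/\rho_n .
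\]
Along a subsequence, $\mu_j\to\mu>0$ and $q_j\to q$ weakly in $H^1_{\rm loc}$. Dividing \eqref{6.6} by $A_j$ shows that $q$ is a first integral, and $q+\mu x_1$ is periodic. Lemma \ref{L6.1}(i) now gives $\mu^2\kappa_n\rho_n\le C(1+c_0^2)$ for all $n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
For any choice of the sequences, Lemmas \ref{L6.2}(i) and \ref{L5.2} show that no $u^{(l)}$ is quenching for any reaction.

For part (i) take $\rho_n=8^n$ and $\kappa_n=2^{-n}$, and use Lemma \ref{L6.2}(ii) and (iv). For part (iii) take $\rho_n=8^n$ and $\kappa_n=n\rho_n$, and use Lemma \ref{L6.2}(iii) and Theorem \ref{T1}(ii).

For part (ii), let $f$ be the prescribed positive reaction and put
\[
a_n=\tfrac12e^{-n2^n},\qquad m_n=\min_{[a_n,1/2]}f,\qquad\rho_n=8^n(1+m_n^{-1}),\qquad\kappa_n=4^{-n}\rho_n .
\]
Then $\sum\kappa_n=\infty$ and $\sum\sqrt{\kappa_n/\rho_n}<\infty$. By Lemma \ref{L6.2} and Theorem \ref{T1}(i), equation \eqref{1.2} has no $H^1$ solution and the speeds of ignition fronts are bounded.

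Suppose that $\liminf_{A\to\infty}c_*(A)<c_0<\infty$ for the reaction $f$. Apply Lemma \ref{L4.2} with $a=a_n$ and $b=\frac12$, for which $\gamma\le32/(n2^n)$. We obtain first integrals $w_n$ with
\[
\|\nabla w_n\|_2^2\le\frac C{n2^n},\qquad\|w_n-h\|_2^2\le C(1+m_n^{-1})=C8^{-n}\rho_n,
\]
where $C$ now depends on $c_0$. Inserting these bounds into \eqref{6.1} and dividing by $\kappa_n$ gives $1\le C(2^{-n}+n^{-2})$ for all $n$. This is impossible, so $c_*(A)\to\infty$ for $f$.
\end{proof}

\end{document}
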